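# A Short Proof of the $\mathbf{AC}^0$ Satisfiability Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Impagliazzo, Matthews and Paturi gave a zero-error algorithm which, for a depth $d$ circuit $C$ with $n$ inputs and $cn$ gates, partitions $\{0,1\}^n$ into subcubes on which $C$ is constant. It takes expected time $\mathrm{poly}(n)|C|2^{n(1-\mu)}$, where $\mu = 1/O(\lg c + d\lg d)^{d-1}$. We give a short, self-contained proof of this theorem, in which the partition is a decision tree.

One procedure handles every level of the circuit. We give a leaf with $u$ unset variables the weight $(2-\delta)^u$ and prove one inequality for the expected total weight. The size bound follows by applying that inequality $d$ times. No tail bounds or failure cases are needed.

# 1 Introduction

Exhaustive search decides whether a circuit $C$ on $n$ inputs is satisfiable in about $|C|2^n$ steps. An algorithm has *savings* $\mu$ if it takes time $\mathrm{poly}(n)|C|2^{n(1-\mu)}$. For circuits of small depth, good savings come from the same structural facts as lower bounds. How much of that machinery does the algorithm need?

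Schuler [13] obtained savings $1/O(\lg m)$ for CNFs with $m$ clauses. Calabro, Impagliazzo and Paturi [2] obtained constant savings for circuits of constant depth and linear size. Impagliazzo, Matthews and Paturi [7] then reached savings $1/O(\lg c+d\lg d)^{d-1}$ for $cn$ gates and depth $d$, by partitioning the inputs into subcubes on which the circuit is constant. They compose three algorithms: one reduces the bottom fan-in, one reduces the depth, and one handles depth two. The intermediate partitions have regions defined by CNFs, and the analysis rests on an extension of Håstad's switching lemma [5].

Håstad [6] independently proved a multi-switching lemma, which bounds the depth of a common decision tree that simplifies many DNFs at once. Rossman [11] combined it with the switching lemma to obtain decision trees of size $O(2^{n-n/O(\lg m)^{d-1}})$ for circuits with $m$ gates. Rossman [12] and Harsha, Molli and Shankar [4] obtained algorithms for formulas by analyzing a canonical decision tree for an entire formula. These later bounds are in terms of $\lg m$ rather than $\lg(m/n)$, so they do not give the constant savings of [7] at linear size. The recent subexponential algorithms for #$k$-SAT (see [3]) do not produce subcube partitions. For such partitions and fixed $d$, the savings of [7] is optimal up to a constant factor [7, Section 4].

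In this paper we prove the full theorem of [7], including its dependence on $c$, $d$ and $|C|$, without assuming any switching lemma.

## 1.1 Our Results and Techniques

Let $C$ have $n$ inputs, at most $cn$ gates and depth $d$, where $c\ge1$ and $d\ge2$. (A single gate has an obvious decision tree with at most $n+1$ leaves.) Put

$$k=\lceil 2\lg(4c)+2d\lg(300d)\rceil,\qquad \mu=\frac{1}{1200\,(300k)^{d-1}}=\frac1{O(\lg c+d\lg d)^{d-1}}.$$

**Theorem 1.1.** *A Las Vegas algorithm decides whether $C$ is satisfiable, and counts its satisfying assignments, in expected time $\mathrm{poly}(n)|C|2^{n(1-\mu)}$.*

The count is read off from the decision tree in our main theorem. The leaves of this tree form the partition required by [7, Theorem 1.2].

**Theorem 1.2.** *A Las Vegas algorithm outputs a decision tree computing $C$. The expected number of leaves is at most $2\cdot2^{n(1-\mu)}$, and the expected time is $\mathrm{poly}(n)|C|2^{n(1-\mu)}$.*

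The correlation bound of [7] follows as it does there.

**Theorem 1.3.** *The correlation of $C$ with parity is at most $2\cdot 2^{-\mu n}$.*

Our tool is the following lemma, proved in Section 3.1. Here $u(\tau)$ is the number of variables left unset at the leaf $\tau$.

**Lemma 1.4** (Weighted Switching Algorithm). *Let $F_1,\dots,F_m$ be $w$-DNFs in $n$ variables, let $\ell\ge0$ be an integer, and let $p=1/(300w)$. A randomized algorithm builds a decision tree and, at each leaf $\tau$, decision trees of depth at most $\ell$ for $F_1|_\tau,\dots,F_m|_\tau$. For every $0\le\delta\le1$,*

$$\mathbf E\sum_{\text{leaves }\tau}(2-\delta)^{u(\tau)}\ \le\ (1+3^{-\ell})^m\,(2-p\delta)^n .$$

This formulation shortens the proof in three ways.

1. It covers every level. The case $w=1$ handles the bottom, and the case $m=1$, $\ell=0$ handles the top. There is no separate fan-in reduction or depth two algorithm, and there are no regions defined by CNFs.

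2. Its two sides have the same form, so it composes with itself by linearity of expectation. The proofs in [6, 7, 11] set a threshold at each level and account for the event that it is exceeded. We never need to control the depth of the common tree or the number of variables surviving at a leaf.

3. Its proof is a geometric series together with a short injection (Lemma 3.2). The injection is separate from all bookkeeping about trees and paths.

Several ingredients are borrowed. Querying all variables outside a random set is from [7], where a factor like $(1+3^{-\ell})^m$ also appears. The tree grown afterwards is Håstad's common decision tree [6], in a canonical form like that of Servedio and Tan [14]. Treating bottom gates as formulas of width one goes back to [5]. The injection is Razborov's [10] (see Beame [1]), with weights as in Thapen [15]. Related ways of organizing it around a fixed description of a path appear in [4, 8, 9]. Our contribution is the weighted inequality, its direct proof, and the reduction of the whole theorem to it.

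# 2 Notation

Circuits consist of AND and OR gates of unbounded fan-in over literals, and $|C|$ is the number of wires. Literals have *level* $0$. The level of a gate is one more than the largest level of its inputs, and the output is the only gate of level $d$. (If $cn$ bounds the number of gates per level, replace $c$ by $cd$. The form of $\mu$ is unchanged.)

A *restriction* $\rho$ maps each variable to $0$, $1$ or $*$ (unset), and $u(\rho)$ is the number of unset variables. Under the distribution $\mathcal R_p$, each variable is independently unset with probability $p$ and otherwise gets a uniformly random bit. A decision tree never queries a variable twice on a path, and we identify its nodes with restrictions.

A *$w$-DNF*, for $w\ge1$, is an ordered list of terms, each with at most $w$ literals on distinct variables. To form $F|_\rho$, delete the terms that $\rho$ falsifies and remove the set variables from the others. The order is preserved and empty terms are kept.

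The *head* of $F$, written $head(F)$, is the set of variables in its first term, or $\emptyset$ if there are no terms. A DNF with an empty head is constant. The *canonical tree* $tree(F)$ is a leaf if the head is empty. Otherwise it queries all variables of the head in increasing order and continues with $F$ restricted by the answers. Thus each of its paths is divided into successive heads.

# 3 Main Algorithm

We grow one decision tree in $d$ stages, one for each level. The weight $(2-\delta)^u$ stands for the cost of the remaining stages at a leaf with $u$ unset variables. When no stages remain, a leaf costs $1$, so $\delta=1$. Each application of Lemma 1.4 multiplies $\delta$ by $p$.

*Proof of Theorem 1.2 (construction and size).* We build trees $T_0,\dots,T_d$, each extending the previous one. At each leaf $\tau$ of $T_h$ we hold a decision tree of depth at most $k$ for $g|_\tau$, for every literal or gate $g$ of level at most $h$. The tree $T_0$ is a single leaf.

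At stage $h$, consider a leaf $\tau$ of $T_{h-1}$ and the $m_h$ gates of level $h$. Under $\tau$, an OR gate is the DNF whose terms are the paths to $1$ in the trees of its inputs. The negation of an AND gate is the DNF of the paths to $0$, and a tree for the negation gives one for the gate. These DNFs have width at most $1$ if $h=1$, and at most $k$ otherwise.

Apply Lemma 1.4 to these DNFs, on the $u(\tau)$ unset variables, and attach the resulting tree at $\tau$. Use $\ell=k$ if $h<d$, and $\ell=0$ if $h=d$. The output gate is then constant at every leaf of $T_d$, so $T_d$ computes $C$ whatever the random choices are.

Define
$$\Phi_h(\delta)=\mathbf E\sum_{\text{leaves }\tau\text{ of }T_h}(2-\delta)^{u(\tau)}.$$
Summing Lemma 1.4 over the leaves of $T_{h-1}$ gives

$$\Phi_h(\delta)\le a_h\,\Phi_{h-1}(p_h\delta),\qquad \Phi_0(\delta)=(2-\delta)^n. \tag{1}$$

Here $p_1=1/300$ and $p_h=1/(300k)$ for $h\ge2$, so $p_1\cdots p_d=4\mu$. Also $a_h=(1+3^{-k})^{m_h}$ for $h<d$, and $a_d=2$.

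Since $2^{k/d}\ge k/d$ and $(3/2)^k\ge2^{k/2}\ge4c(300d)^d$, we have $3^k\ge4c(300k)^d\ge c/\mu$. Hence $a_1\cdots a_{d-1}\le e^{3^{-k}cn}\le e^{\mu n}$. Iterating (1), the expected number of leaves of $T_d$ is

$$\Phi_d(1)\ \le\ 2\,\Phi_{d-1}(p_d)\ \le\ 2e^{\mu n}(2-4\mu)^n\ \le\ 2^{n+1}e^{-\mu n}. \tag{2}$$

This is at most $2\cdot2^{n(1-\mu)}$. The running time is checked in Section 3.3. □

## 3.1 Weighted Switching Algorithm

The algorithm of Lemma 1.4 picks a set $U$ containing each variable independently with probability $p$, and queries every variable outside $U$. Below each resulting restriction $\rho$, it handles $F_1,\dots,F_m$ in order. At a node $\tau$, with current formula $F_i$, it acts as follows.

- If $tree(F_i|_\tau)$ has depth at most $\ell$, store that tree and move to $F_{i+1}$. After $F_m$, make $\tau$ a leaf.
- Otherwise perform a *round* for $F_i$. Take the leftmost path of length greater than $\ell$ in $tree(F_i|_\tau)$, and cut it at the end of the head containing its $(\ell+1)$st variable. Call this the *trial path*. Query all of its variables, and return to $F_i$ at every resulting node.

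Each round sets at least one variable, so the procedure stops. A stored tree, restricted by the later answers, remains correct and has depth at most $\ell$.

Let $L(\rho)$ be the number of leaves grown below $\rho$. The size bound needs only the mean of $L$. The second moment has the same proof and is used in Section 3.3.

**Lemma 3.1** (Leaf Bound). *If $0<q\le1/(300w)$, then $\mathbf E_{\rho\sim\mathcal R_q}[L(\rho)^2]\le(1+3^{-\ell})^m$.*

We prove this in Section 3.2.

*Proof of Lemma 1.4.* For any function $f$ on restrictions,

$$
\begin{aligned}
\mathbf E_U\sum_{\rho:\ \rho^{-1}(*)=U}(2-\delta)^{u(\rho)}f(\rho)
&=\sum_\rho\big(p(2-\delta)\big)^{u(\rho)}(1-p)^{n-u(\rho)}f(\rho)\\
&=(2-p\delta)^n\,\mathbf E_{\rho\sim\mathcal R_q}[f(\rho)],
\end{aligned}\tag{3}
$$

where $q=p(2-\delta)/(2-p\delta)\le p$. Indeed, the middle sum gives the values $0$, $1$, $*$ of each variable the weights $1-p$, $1-p$, $p(2-\delta)$, and these add up to $2-p\delta$.

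Since $2-\delta\ge1$, each leaf below $\rho$ has weight at most $(2-\delta)^{u(\rho)}$. Take $f=L$ in (3), and use $L\le L^2$ and Lemma 3.1. □

## 3.2 Leaf Bound

We first show that a sequence of heads is unlikely to contain many variables, even if each formula is chosen after seeing the earlier heads.

**Lemma 3.2** (Adaptive Head Lemma). *Fix positive integers $b_1,\dots,b_r$ with sum $t$. Suppose that, for each $j\le r$, a fixed rule maps disjoint sets of variables $B_1,\dots,B_{j-1}$ of sizes $b_1,\dots,b_{j-1}$ to a $w$-DNF $G_j$ containing none of those variables. Say that $\rho$ fits the rule if there are sets $B_1,\dots,B_r$ with*

$$B_j=head(G_j|_\rho)\quad\text{and}\quad|B_j|=b_j\qquad\text{for all }j.$$

*For $0<q\le1/3$, a restriction $\rho\sim\mathcal R_q$ fits with probability at most $(3qw)^t$.*

*Proof.* Suppose $\rho$ fits, and let $A_j$ be the first term of $G_j$ that $\rho$ does not falsify. The unset variables of $A_j$ are exactly $B_j$. These sets are disjoint, so we can extend $\rho$ to $\rho'$ by setting each $B_j$ to satisfy $A_j$. Then
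$$\mathbf{Pr}[\rho]=\Big(\frac{2q}{1-q}\Big)^t\,\mathbf{Pr}[\rho']\le(3q)^t\,\mathbf{Pr}[\rho'].$$

The terms before $A_j$ remain false, so $A_j$ is the first term of $G_j$ that $\rho'$ satisfies. Thus $\rho'$ and $B_1,\dots,B_{j-1}$ determine $A_j$, and leave at most $w^{b_j}$ possibilities for $B_j$. Since $\rho'$ and $B_1,\dots,B_r$ determine $\rho$, the map $\rho\mapsto\rho'$ is at most $w^t$-to-one. Summing over $\rho'$ proves the lemma. □

*Proof of Lemma 3.1.* Consider the rounds on the way from $\rho$ to a leaf. Describe each round by a *word* with one letter for each variable of the trial path, in order. A letter has three bits:

- the value of the variable on the trial path;
- its value at the leaf;
- whether it is the last variable of a head.

The *record* of the leaf consists of $m$ lists, the $i$th of which holds the words of the rounds for $F_i$. Every word has more than $\ell$ letters, over an alphabet of size $8$. A record does not name any variables.

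Fix a possible record $W$ with $t$ letters in all. Its third bits divide the letters into consecutive groups, one for each head, of sizes $b_1,\dots,b_r$. We use $W$ to define a rule. Given $B_1,\dots,B_{j-1}$, match the variables of each set, in increasing order, with the letters of the corresponding group. If group $j$ lies in list $i$, obtain $G_j$ from $F_i$ by setting

- the variables matched to earlier words, in this or any earlier list, to their leaf values;
- the variables matched to earlier groups of the current word to their trial values.

Suppose some leaf below $\rho$ has record $W$, and let $B_1,\dots,B_r$ be the heads on its trial paths. Then $G_j|_\rho$ is exactly the formula reached on a trial path just before $B_j$ is queried, so its head is $B_j$. Hence $\rho$ fits the rule. By Lemma 3.2, the probability that some leaf has record $W$ is at most $(3qw)^t$.

If the deepest leaf is $t$ queries below $\rho$, then its record has $t$ letters and $L(\rho)^2\le4^t$. Writing $|W|$ for the number of letters, we get

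$$\mathbf E[L^2]\le\sum_W(12qw)^{|W|}\le\sum_W25^{-|W|}.$$

The corresponding sum over single words is $z=\sum_{s>\ell}(8/25)^s\le3^{-\ell}/2$. Over lists of words it is $1/(1-z)\le1+2z\le1+3^{-\ell}$. Over $m$-tuples of lists it is therefore at most $(1+3^{-\ell})^m$. □

## 3.3 Running Time

A direct implementation spends time $\mathrm{poly}(n)4^k|C|$ per leaf. We verify this and then remove the factor $4^k$, so that the time is linear in $|C|$ even for very large circuits.

*Proof of Theorem 1.2 (time).* If $\mu n<1$, output the complete decision tree instead, which meets both bounds. So assume $\mu n\ge1$. In particular $k,d\le n$.

*Stages $h<d$.* At each leaf of $T_{h-1}$, the DNFs have at most $2^k|C|$ terms in total. Testing the depth of $tree(F_i|_\tau)$ and finding a trial path takes at most $2^{k+1}$ scans of $F_i$. Each formula is tested at most $n+1$ times on the way to a leaf. So the stage takes time $\mathrm{poly}(n)4^k|C|$ per leaf of $T_h$, including the time to restrict the stored trees. Since $p_1\cdots p_h\ge1200k\mu$ and $\mu n\ge1$, iterating (1) gives

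$$4^k\,\Phi_h(1)\le4^ke^{\mu n}\,2^ne^{-600k\mu n}\le2^ne^{-\mu n}.$$

These stages are therefore within the time bound.

*Stage $d$.* Here there is one DNF $F$ at each leaf $\tau$ of $T_{d-1}$, and the tree grown below $\rho$ is $tree(F|_\rho)$. To compute $F|_\rho$, walk the stored tree of each input $g$ of the output gate, following $\rho$ at set variables and both edges at unset ones. Let $N_g(\rho)$ be the number of leaves reached. Then $F|_\rho$ has at most $\sum_gN_g$ terms, and the total work at $\rho$ is $\mathrm{poly}(n)\sum_gN_gL$.

Let $\rho\sim\mathcal R_q$ with $q\le p_d$. At a node of a stored tree, let $N_0$ and $N_1$ be the leaf counts for the two subtrees. They are independent of the variable at the node. Since $(N_0+N_1)^2\le2N_0^2+2N_1^2$, the count $N$ at the node satisfies
$$\mathbf E[N^2]\le\big(4q+(1-q)\big)\max_b\mathbf E[N_b^2].$$
Hence $\mathbf E[N_g^2]\le(1+3q)^k\le2$. Lemma 3.1 gives $\mathbf E[L^2]\le2$, so $\mathbf E[N_gL]\le2$ by Cauchy–Schwarz.

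By (3) with $\delta=1$, the expected work below $\tau$ is $\mathrm{poly}(n)|C|(2-p_d)^{u(\tau)}$. The whole stage thus takes expected time $\mathrm{poly}(n)|C|\,\Phi_{d-1}(p_d)$, and (2) completes the proof. □

The high-probability form stated in [7] also follows. Restart whenever the time or the number of leaves exceeds four times the bound on its expectation. By Markov's inequality each attempt succeeds with probability at least $1/2$, so $n$ attempts suffice with probability at least $1-2^{-n}$.

*Proof of Theorem 1.1.* The number of satisfying assignments is the sum of $2^{u(\tau)}$ over the leaves $\tau$ labeled $1$. □

# 4 Correlation & Lower Bounds

The correlation of $C$ with parity is $\big|\mathbf E_x(-1)^{C(x)+x_1+\dots+x_n}\big|$. The following argument is from [7].

*Proof of Theorem 1.3.* By Theorem 1.2, some decision tree for $C$ has at most $2\cdot2^{n(1-\mu)}$ leaves. At a leaf with an unset variable, $C$ is constant and parity is balanced, so the leaf contributes nothing. Every other leaf contributes $\pm2^{-n}$. □

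If $C$ computes parity, then $\mu n\le1$, and so $k=\Omega(n^{1/(d-1)})$. For fixed $d$ this recovers Håstad's lower bound [5] of $2^{\Omega(n^{1/(d-1)})}$ gates.
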